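\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bosonic Integer Quantum Hall States at Every Allowed Flux and Filling on the Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that hard-core bosons on the square lattice realize every bosonic integer quantum Hall (BIQH) state permitted by the filling constraint. Take $N\geq1$ orbitals per site, $n$ flux quanta per plaquette, a density $0<\rho<N$ and an even integer $\sigma$ with $\rho-\sigma n\in\mathbb Z$. We construct a finite-range, number-conserving Hamiltonian, invariant under all magnetic translations, whose ground state (i) is unique and gapped, (ii) has density $\rho$, (iii) has Hall conductance $\sigma$, and (iv) is short-range entangled. In particular, two orbitals per primitive cell at half filling and zero flux support every even Hall conductance. This is a bosonic counterpart of the Haldane model in the smallest possible Hilbert space. The method stores a solvable rotor state in a quantum superposition of random Voronoi cells. It extends to several components and any even $K$-matrix.
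\end{abstract}

\maketitle

\textit{Introduction}.---A gapped phase without fractional excitations can still be distinguished from an atomic insulator when a symmetry is imposed~\cite{CGLW}. For bosons with conserved particle number in two dimensions, the basic example is the bosonic integer quantum Hall (BIQH) state~\cite{LV,SL}. Its Hall conductance is an even integer, and it is a theorem that no other value occurs for short-range-entangled bosons~\cite{KS}. The fermionic counterpart has an exactly solvable realization, the Haldane model~\cite{Haldane}, which needs two orbitals per cell, half filling and no net flux. For bosons there is no band-theory solution, since the gap must come from interactions.

Numerical evidence for BIQH states has been found in Landau levels~\cite{LL}, in Hofstadter and Chern bands~\cite{bands}, and with correlated hopping~\cite{He}. Liu \textit{et al.}~\cite{Liu} proposed a square-lattice model of two hard-core species at total half filling, and obtained $\sigma_{xy}=\pm2$ from coupled-wire bosonization and density matrix renormalization. The net flux in their model vanishes, although each species moves in a uniform field. These works do not prove a gap. Commuting projector models with finitely many states per site cannot have a Hall conductance~\cite{KF}, and the known solvable constructions use rotors or oscillators~\cite{GM,DW,HC,TPF}. Recent exact parent Hamiltonians on lattices concern fractional states~\cite{exact}.

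Translation symmetry gives a second restriction. With a rational flux of $n$ quanta per plaquette and $\rho$ particles per site, a unique gapped ground state must obey~\cite{DAZ,LRO,BBDF}
\begin{equation}\label{dio}
\rho-\sigma_{xy}\,n\in\mathbb Z .
\end{equation}
This can force a symmetry-protected phase~\cite{SPTLSM}. It does not say which solutions actually occur when the Hilbert space is prescribed and the unit cell may not be enlarged.

In this paper we show that all of them occur. We work on an $L\times L$ torus with $N$ hard-core orbitals per site. The Hall conductance is the Chern number~\cite{NTW} of the ground state over the boundary twists $2\pi t_1,2\pi t_2$,
\begin{equation}\label{chern}
\sigma_{xy}=\frac1{2\pi i}\int_{[0,1]^2}\! d^2t\,
\big(\langle\partial_1\Psi|\partial_2\Psi\rangle-\langle\partial_2\Psi|\partial_1\Psi\rangle\big).
\end{equation}

\textbf{Theorem.} \textit{Let $\sigma=2k$ with $k,m\in\mathbb Z$, let $0<\eta\leq1$, and put $R=\lceil c\,(1+|\sigma|)^3\eta^{-3}\rceil$, where $c$ is an absolute constant. For each real flux $n$ there is a hard-core boson Hamiltonian
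\begin{equation}\label{H}
H=R^{-2}\sum_x\hat h_x,\qquad 0\leq\hat h_x\leq1,
\end{equation}
whose terms conserve particle number, act in $x+[-9R,9R]^2$, and are magnetic translates of one another. Suppose $\rho=\sigma n+m$ lies in $[\eta,N-\eta]$. Then on every torus with $L\geq100R$ and $nL^2\in\mathbb Z$, and for all twists:}

\textit{(i) $H$ has a unique ground state $\Psi$ in the full Fock space, with gap at least $1/4$;}

\textit{(ii) $\Psi$ contains $\rho L^2$ particles;}

\textit{(iii) $\sigma_{xy}=\sigma$;}

\textit{(iv) after adding ancillas in a product state, of finite dimension independent of $L$, $\Psi$ is joined to a product state by a uniformly gapped path of bounded finite-range Hamiltonians.}

The densities $\rho=0,N$ give only the empty and full states. At rational flux, therefore, evenness and Eq.~\eqref{dio} are the only restrictions on a BIQH state, even for $N=1$. Irrational flux is treated below as a limit on the plane. The case $N=2$, $n=0$, $m=1$ has the Hilbert space, filling and translation symmetry of the Haldane model, with any even $\sigma$. It is minimal, because for $N=1$ and $n=0$ Eq.~\eqref{dio} excludes every density between $0$ and $1$.

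The proof has three steps. We place the rotor state of DeMarco and Wen~\cite{DW} on a dilute random set of sites, held in superposition so that no translation is broken. We copy it into the hard-core bosons, which succeeds up to rare local errors. We then show that removing the rotors altogether preserves the gap. Coding with markers is an idea from symbolic dynamics~\cite{Krieger}, and superpositions of lattices were studied in Ref.~\cite{Freedman}.

\textit{Model and random-cell encoding}.---Let $A_\mu(x)\in\mathbb R$ be the vector potential on the link from $x$ to $x+e_\mu$, so that hopping carries the phase $e^{2\pi iA}$. For site functions $\lambda$ and link functions $\alpha,\beta$ define
\begin{align*}
(d\lambda)_\mu(x)&=\lambda(x+e_\mu)-\lambda(x),\\
d\alpha(x)&=\alpha_1(x)+\alpha_2(x+e_1)-\alpha_1(x+e_2)-\alpha_2(x),\\
\{\alpha,\beta\}&=\sum_x\big[\alpha_1(x)\beta_2(x+e_1)-\alpha_2(x)\beta_1(x+e_2)\big].
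\end{align*}
With $e=e_1+e_2$, summation by parts gives
\begin{equation}\label{parts}
\begin{aligned}
\{d\lambda,\beta\}&=-\sum_x\lambda(x)\,d\beta(x),\\
\{\alpha,d\lambda\}&=\sum_x d\alpha(x)\,\lambda(x+e).
\end{aligned}
\end{equation}
The flux is $F=dA+\nu$, where the integers $\nu(x)$ allow a nonzero total. The construction makes sense for any $(A,\nu)$, and the theorem concerns $F\equiv n$.

For a real site function $\Theta$ put $w=\lfloor d\Theta+A\rfloor$ and $\alpha=d\Theta+A-w\in[0,1)$. The vortex number is the integer $u=\nu+dw=F-d\alpha$. We use the following version of the phase of Ref.~\cite{DW} in a magnetic field:
\begin{align}\label{S}
S(\Theta)={}&k\sum_x\big[\Theta(x)u(x)+F(x)\Theta(x+e)\big]\nonumber\\
&-k\{A,w\}+m\sum_x\Theta(x).
\end{align}
Equation~\eqref{parts} gives three transformation rules.

(a) If $\Theta\to\Theta+j$ with $j$ integer-valued, then $w\to w+dj$. The change of $S$ is the integer $\sum_x[kj(x)u(x)+k\nu(x)j(x+e)+mj(x)]$.

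(b) If $(\Theta,A)\to(\Theta-\lambda,A+d\lambda)$, then $w$ and $u$ are fixed. The change of $S$ is $-\sum_x[k\lambda(x)\nu(x)+kF(x)\lambda(x+e)+m\lambda(x)]$, independent of $\Theta$. For constant $\lambda$ and $F\equiv n$ it equals $-\lambda\rho L^2$.

(c) If $(A,\nu)\to(A+z,\nu-dz)$ with $z$ integer-valued, then $w\to w+z$ and $u$ is fixed. The change of $S$ is $-k\{A,z\}$ modulo $1$, again independent of $\Theta$.

We now attach two temporary ancillas to each site. One is a neutral qubit, called the coin. The other is a rotor $\theta_x\in[0,1)$ with charge states $|Q\rangle=e^{2\pi iQ\theta_x}$. The reference state is the product
\begin{equation}
\Omega=\bigotimes_x\big(\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle\big)\otimes|Q=0\rangle\otimes|\text{empty}\rangle,
\end{equation}
with $q=R^{-2}\ln^2R$. Sites whose coin is $1$ are called markers.

Let $v(x)$ be the nearest marker within Euclidean distance $R$ of $x$, with ties broken by the lexicographic order of $v-x$. If there is none, put $v(x)=x$. The cell of a marker $v$ is $C_v=\{x:v(x)=v\}$. It is the set of lattice points in an intersection of a disc with half-planes. It therefore meets at most $2R+1$ rows and $2R+1$ columns, each in an interval.

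We apply to $\Omega$ a unitary $V=E_2E_1U$ with three layers. The first layer is diagonal in the coins and angles:
\begin{equation}
U=e^{2\pi iS(\Theta)},\qquad \Theta(x)=\theta_{v(x)}-\int_{v(x)}^xA .
\end{equation}
All line integrals run first horizontally and then vertically.

The second layer moves the rotor charge into the bosons. Call $(C_v,Q)$ \textit{encodable} if $v\pm e_1\in C_v$ and there is a configuration of $Q$ bosons in $C_v$ with the following property in the first orbital: $v$ is occupied, $v\pm e_1$ are empty, and every other particle has an occupied horizontal neighbor in $C_v$. Fix one such configuration $\Gamma$ by a rule depending only on $C_v-v$ and $Q$. Controlled by the coins, $E_1$ performs for each marker $v$ and each encodable $Q$ the exchange
\begin{equation}\label{swap}
|Q\rangle_v|\text{empty}\rangle_{C_v}\leftrightarrow
e^{2\pi i\sum_{y\in\Gamma}\int_v^yA}\,|0\rangle_v|\Gamma\rangle_{C_v},
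\end{equation}
where the sum runs over the particles of $\Gamma$. It acts trivially on the orthogonal complement of these vectors.

The third layer erases the markers. $E_2$ flips the coin at $x$ exactly when the first orbital is occupied at $x$ and empty at $x\pm e_1$.

Each layer is a product of commuting gates. Their diameters in the maximum norm are at most $2R+1$, $4R$ and $2$, so conjugation by $V$ or $V^\dagger$ enlarges a support by at most $7R$. Let $\Pi_x$ project onto the factors of $\Omega$ in $x+[-2R,2R]^2$. Let $|\varnothing\rangle$ be the ancilla state with all coins and rotor charges zero. The terms of Eq.~\eqref{H} are
\begin{equation}\label{h}
\hat h_x=\langle\varnothing|h_x|\varnothing\rangle,\qquad h_x=V(1-\Pi_x)V^\dagger .
\end{equation}
The projector $h_x$ acts in $D_x=x+[-9R,9R]^2$, and $\hat h_x$ acts on the bosons alone.

Let $G_\lambda$ be the gauge transformation $e^{2\pi i\sum_x\lambda(x)Q^{\rm tot}_x}$, where $Q^{\rm tot}_x$ counts rotor charge and bosons. Rules (a) and (b), together with Eq.~\eqref{swap}, show that $V(A+d\lambda)$ equals $G_\lambda V(A)G_\lambda^\dagger$ up to a constant phase. Taking $\lambda$ constant shows that $V$ raises the total charge by exactly $\rho L^2$. By (a) and (c), an integer shift of $A$ also changes $V$ only by a phase.

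These phases cancel in Eq.~\eqref{h}. Hence $\hat h_x$ conserves particle number and is gauge covariant. It depends only on the gauge field in $D_x$, and all the rules above are translation invariant. The $\hat h_x$ are therefore magnetic translates of one another, and the same local formula defines them on the plane.

\textit{Encoding errors}.---Let $\Phi=V\Omega$, and let $P_x$ project the ancillas in $D_x$ onto $|\varnothing\rangle$. From now on $C$ denotes absolute constants.

\textbf{Lemma 1.} \textit{If $F\equiv n$ and $\eta\leq\rho\leq N-\eta$, then
\begin{equation}\label{eps}
\|(1-P_x)\Phi\|^2\leq\epsilon^2:=C\,R^{-1/6}\ln^4R .
\end{equation}}

\textit{Proof.} Measure the coins and rotor charges in $U\Omega$. The markers are independent with probability $q$. The layers $E_1,E_2$ permute basis states up to phases, so we can argue outcome by outcome.

Suppose that $y$ lies in a cell $C_v$ and that $(C_v,Q_v)$ is encodable. If $y=v$, its rotor is reset by $E_1$ and its coin by $E_2$. If $y\neq v$, then $S$ does not involve $\theta_y$, so its rotor charge is zero. Its coin also stays zero, because a first-orbital particle at $y$ has an occupied horizontal neighbor. An error at $y$ thus requires that $y$ lie in no cell, or in a cell that is not encodable.

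We next bound the charge fluctuations. Fix the coins and all angles except $\theta_v$, and increase $\theta_v$ by $a>0$. This adds $a$ to $\Theta$ on $C_v$. Only the at most $4(2R+1)$ boundary links of $C_v$ can change $w$, each for a set of $\theta_v$ of measure at most $a$. Outside these sets, $S$ increases by
\begin{equation*}
a\sum_{y\in C_v}\big[ku(y)+kn+m\big]=a\Big[\rho|C_v|-k\sum_{y\in C_v}d\alpha(y)\Big].
\end{equation*}
The last sum telescopes along rows and columns, so its modulus is at most $2(2R+1)$. Use $|e^{i\phi}-1|^2\leq\min(4,2|\phi|)$ and Parseval's identity. Conditionally on the coins, they give
\begin{equation*}
\mathbb E\,\big|e^{2\pi ia(Q_v-\rho|C_v|)}-1\big|^2\leq16(1+|\sigma|)(2R+1)\,a .
\end{equation*}
Average this over $a\in[0,1/M]$. Whenever $|Q_v-\rho|C_v||\geq M$, the average of the squared modulus is at least $2-1/\pi>1$. Hence
\begin{equation}\label{tail}
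\Pr\big(|Q_v-\rho|C_v||\geq M\big)\leq24(1+|\sigma|)R/M .
\end{equation}

Put $r=R^{3/4}$, and suppose that no other marker is within distance $r$ of $v$. Then $C_v$ contains the open disc of radius $r/2$ about $v$, so $|C_v|\geq r^2/4$. We claim that every $Q$ with $3\leq Q\leq N|C_v|-4R$ is encodable.

To see this, put one particle at $v$. Discard the rest of its row and all rows of length one. At least $|C_v|-4R-1$ sites remain. Fill the first orbital of the remaining rows from left to right, starting with a row of length at least three. If the last row used receives just one particle, add a second one taken from the end of the starting row. Any surplus goes into the other orbitals. This proves the claim.

For large $c$ we have $\eta r^2/8\geq4R$. The encodable range then contains every $Q$ with $|Q-\rho|C_v||<\eta|C_v|/2$, and we apply Eq.~\eqref{tail} with $M=\eta|C_v|/2$. A union bound over the $O(R^2)$ relevant sites bounds the error probability by
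\begin{equation*}
CR^2\Big[e^{-qR^2}+q^2r^2+q\,\frac{(1+|\sigma|)R}{\eta r^2}\Big].
\end{equation*}
The three terms account for a site in no cell, a close pair of markers, and a large charge fluctuation. Since $(1+|\sigma|)/\eta\leq R^{1/3}$, Eq.~\eqref{eps} follows. $\square$

\textit{Spectral gap}.---The errors are rare, but they occur at a finite density, so $\Phi$ is not close in norm to any state with ancillas $|\varnothing\rangle$. We need a local stability argument.

Divide the torus into a grid of rectangular blocks $b$ with sides between $R$ and $2R$. Let $1-\xi_b$ project onto the factors of $\Omega$ in $b$. Distances in the next lemma are counted in blocks. Its proof follows De Roeck and Salmhofer~\cite{DRS} and uses quasi-adiabatic continuation~\cite{HW}.

\textbf{Lemma 2.} \textit{Let $\mathcal K=\sum_b\mathcal K_b$, where $\mathcal K_b$ acts within distance $20$ of $b$ and
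\begin{equation}\label{hyp}
\tfrac12\xi_b\leq\mathcal K_b\leq4,\qquad\|\mathcal K_b\Omega\|\leq\delta .
\end{equation}
If $\delta$ is below an absolute constant $\delta_0$, then $\mathcal K$ has a unique ground state $\mathcal U\Omega$ with gap at least $1/4$. Here $\mathcal U$ is a unitary determined by the $\mathcal K_b$. It depends strongly continuously on them, and it conserves charge if they do. If $O$ acts within distance $20$ of a block, then $\|\mathcal U^\dagger O\mathcal U-O\|\leq C\delta\|O\|$.}

\textit{Proof.} Let $\Lambda_b$ project onto the factors of $\Omega$ within distance $20$ of $b$. Put $\mathcal K^0_b=(1-\Lambda_b)\mathcal K_b(1-\Lambda_b)$ and $W_b=\mathcal K_b-\mathcal K_b^0$. Then $\|W_b\|\leq2\delta$, $\mathcal K_b^0\Omega=0$ and $\mathcal K_b^0\geq\xi_b/2$. Write $\mathcal K^0$ and $W$ for their sums, and consider $\mathcal K(\tau)=\mathcal K^0+\tau W$. At $\tau=0$ the ground state is $\Omega$ and the gap is at least $1/2$.

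Assume that the ground state stays unique, with gap at least $1/4$, on $[0,\tau_*]$. Fix a real even Schwartz function $f$ with $\int f=1$ whose Fourier transform vanishes outside $(-1/4,1/4)$. With $O(t)=e^{it\mathcal K(\tau)}Oe^{-it\mathcal K(\tau)}$, define
\begin{equation*}
\mathcal F(O)=\int\! dt\,f(t)\,O(t),\qquad
\mathcal D=\int\! dt\,f(t)\int_0^t\!dt'\,W(t').
\end{equation*}
Solve $\partial_\tau\mathcal U_\tau=i\mathcal D\,\mathcal U_\tau$ with $\mathcal U_0=1$. On the ground state, $i\mathcal D$ reproduces first-order perturbation theory, so $\mathcal U_\tau\Omega$ is the ground state of $\mathcal K(\tau)$. This state is also an eigenvector of every $\mathcal F(W_b)$. Since $i[\mathcal K(\tau),\mathcal D]=\mathcal F(W)-W$, we have
\begin{equation}\label{flow}
\begin{gathered}
\mathcal U_\tau^\dagger\mathcal K(\tau)\,\mathcal U_\tau=\mathcal K^0+\sum_bY_b,\\
Y_b=\int_0^\tau\! d\tau'\,\mathcal U_{\tau'}^\dagger\mathcal F(W_b)\,\mathcal U_{\tau'} .
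\end{gathered}
\end{equation}
Each $Y_b$ has $\Omega$ as an eigenvector. We subtract the eigenvalue, which only shifts the energy.

We use the standard locality estimate for this flow~\cite{BMNS,NSY}, which holds for bounded interactions whatever the site dimension. For every $\ell\geq0$, both $Y_b$ and the contribution of $W_b$ to $\mathcal D$ lie within $C\delta(1+\ell)^{-6}$ of an operator acting within distance $\ell$ of $b$, and both have norm at most $C\delta$.

Let $Y_b^{(\ell)}$ be the partial expectation of $Y_b$ in $\Omega$ over all blocks farther than $\ell$ from $b$, and put $Y_b^{(-1)}=0$. The difference $Y_b^{(\ell)}-Y_b^{(\ell-1)}$ is self-adjoint, annihilates $\Omega$, and has norm at most $C\delta(1+\ell)^{-6}$. It is therefore at least $-C\delta(1+\ell)^{-6}\sum_{b'}\xi_{b'}$, where $b'$ runs over the $O((1+\ell)^2)$ blocks of its support. Summing over $\ell$ and $b$ gives
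\begin{equation*}
\mathcal K^0+\sum_bY_b\geq\big(\tfrac12-C\delta\big)\sum_b\xi_b ,
\end{equation*}
and the left side annihilates $\Omega$. For small $\delta_0$ the gap on $[0,\tau_*]$ is thus at least $1/3$. By norm continuity in $\tau$, the assumption extends to $\tau_*=1$.

Take $\mathcal U=\mathcal U_1$. Its explicit formula gives charge conservation, and gives strong continuity by dominated convergence in the Dyson series. The last claim follows from $\|[\mathcal D,O]\|\leq C\delta\|O\|$. $\square$

To apply the lemma, we define on the enlarged Hilbert space
\begin{equation}\label{pinch}
\tilde H=R^{-2}\sum_x\tilde h_x,\qquad\tilde h_x=P_xh_xP_x+(1-P_x).
\end{equation}
Let $p_y$ project the ancillas at the single site $y$ onto $|\varnothing\rangle$. Every $p_y$ commutes with $\tilde H$. On the subspace where all $p_y=1$, the operator $\tilde H$ is exactly $H$.

Since $(2P_x-1)h_x(2P_x-1)\geq0$, we have
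\begin{equation*}
h_x\leq2P_xh_xP_x+2(1-P_x)h_x(1-P_x)\leq2\tilde h_x .
\end{equation*}
Also $\tilde h_x\leq1$. From $h_x\Phi=0$ and Lemma 1 we get $\|\tilde h_x\Phi\|\leq2\epsilon$. Now set
\begin{equation}\label{Kb}
\mathcal K_b=R^{-2}\sum_{x\in b}V^\dagger\tilde h_xV .
\end{equation}
A block has between $R^2$ and $4R^2$ sites, and $V^\dagger h_xV=1-\Pi_x\geq\xi_b$ for $x\in b$. Each summand acts within $16R$ sites of $x$. So Eq.~\eqref{hyp} holds with $\delta=8\epsilon$, which is below $\delta_0$ when $c$ is large.

Thus $\tilde H$ has the unique gapped ground state $V\mathcal U\Omega$. By uniqueness it is an eigenvector of each $p_y$. Applying Lemma 2 to $O=V^\dagger p_yV$ gives $\langle1-p_y\rangle\leq\epsilon^2+C\epsilon<1$ for large $c$, so the eigenvalue is $1$. Therefore
\begin{equation}\label{gs}
V\mathcal U\Omega=|\varnothing\rangle\otimes\Psi ,
\end{equation}
where $\Psi$ is the unique ground state of $H$ and the gap is at least $1/4$. This proves (i).

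\textit{BIQH states and quantized Hall conductance}.---The state $\mathcal U\Omega$ is neutral, $V$ adds charge $\rho L^2$, and $|\varnothing\rangle$ carries none. Equation~\eqref{gs} therefore proves (ii).

Let $\gamma_\mu$ equal $1$ on the $\mu$-links crossing a fixed straight cut, and $0$ elsewhere. Then $d\gamma_\mu=0$, $\{\gamma_\mu,\gamma_\mu\}=0$ and $\{\gamma_1,\gamma_2\}=-\{\gamma_2,\gamma_1\}=1$. Replace $A$ by $A+t_1\gamma_1+t_2\gamma_2$. On each $D_x$ this is a gauge transformation. By covariance, the resulting $H(t)$ is the usual twisted Hamiltonian, smooth and periodic in $t$. The flux is unchanged, so (i) holds for all $t$.

The unitary $V(t)$ is strongly continuous. Indeed, $d\Theta+A$ does not depend on $t$ on a link inside a cell. On any other link it is nonintegral for almost every $\theta$, so dominated convergence applies. Rules (a) and (c) give
\begin{equation}\label{quasi}
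\begin{aligned}
V(t_1+1,t_2)&=e^{2\pi i\chi_1}V(t),&\chi_1&=kt_2+\text{const},\\
V(t_1,t_2+1)&=e^{2\pi i\chi_2}V(t),&\chi_2&=-kt_1+\text{const}.
\end{aligned}
\end{equation}
These phases cancel in Eq.~\eqref{Kb}, so $\mathcal U(t)$ is periodic. By Eq.~\eqref{gs}, $\Psi(t)$ is a continuous choice of ground state that obeys the same relations~\eqref{quasi}.

For a smooth choice of ground state, Stokes' theorem turns Eq.~\eqref{chern} into
\begin{equation*}
\sigma_{xy}=[\chi_1(0,1)-\chi_1(0,0)]-[\chi_2(1,0)-\chi_2(0,0)] .
\end{equation*}
Multiplying $\Psi(t)$ by a continuous phase does not change this expression, so it applies to our choice as well. We obtain $\sigma_{xy}=k+k=\sigma$, which is (iii).

\textit{Short-range entanglement}.---To prove (iv), we switch on the three layers of $V$ in turn. For the first layer use $e^{2\pi isS}$ with $0\leq s\leq1$. Each gate $g$ of the other layers is a Hermitian involution, and we use $\frac12(1+g)+\frac12e^{i\pi s}(1-g)$. After reparametrization this is a norm-continuous path $V_s$ from $1$ to $V$ with unchanged gate supports. It need not conserve charge.

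It remains to make the rotors finite. Choose $A\in[0,1)$ using rule (c). As a function of one angle, $e^{2\pi isS}$ then has total variation bounded independently of $L$, $s$ and the other variables. Its Fourier coefficients are $O(1/|Q|)$, so a rotor has $|Q|>M$ with probability $O(1/M)$. For $M>N(2R+1)^2$ the later gates do not change this probability. We can thus fix $M$, independent of $L$ and $s$, such that in $V_s\Omega$ all rotors in any given $D_x$ have $|Q|\leq M$ with probability at least $1-\epsilon^2$.

Repeat the construction~\eqref{pinch} with $V_s$ in place of $V$, and with $P_x$ replaced by the projector onto $|Q|\leq M$ throughout $D_x$. The argument leading to Eq.~\eqref{gs} gives a unique gapped ground state in the invariant subspace where all $|Q_y|\leq M$. Restricting to this subspace gives a gapped finite-range path with finite-dimensional sites. At $s=0$ its ground state is $\Omega$.

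At $s=1$ we interpolate linearly to $\tilde H$. The conditions~\eqref{hyp} are convex, and both endpoints commute with the single-site cutoffs, so the same argument applies along this segment. The path ends at $|\varnothing\rangle\otimes\Psi$. This proves (iv) and completes the proof of the theorem. $\square$

\textit{BIQH states at irrational flux}.---Let $n$ be irrational with $0<\sigma n+m<N$. Choose $\eta$ so that the theorem covers a neighborhood of $n$, and take tori with flux $n_L=\lfloor nL\rfloor/L$. Since $n_LL\in\mathbb Z$, both unit magnetic translations are symmetries of $H$, and hence of its unique ground state.

In the Landau gauge each $\hat h_x$ is continuous in the flux at irrational values. The reason is that $d\Theta+A$ on a link inside a cell is the flux times a fixed integer, while the other links are handled as before. Any weak limit $\omega$ of the torus ground states therefore satisfies
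\begin{equation*}
\omega(O^\dagger[H,O])\geq\tfrac14\big(\omega(O^\dagger O)-|\omega(O)|^2\big)
\end{equation*}
for all local $O$, where $H$ is the Hamiltonian on the plane at flux $n$. So $\omega$ is a gapped ground state, invariant under magnetic translations, with density $\sigma n+m$. It is a limit of states with $\sigma_{xy}=\sigma$.

For $N=1$ this yields every density in $(\mathbb Z+2n\mathbb Z)\cap(0,1)$. It is a bosonic analog of Rieffel's result~\cite{Rieffel} that every number in $(\mathbb Z+n\mathbb Z)\cap[0,1]$ is the trace of a projection in the irrational rotation algebra, that is, the density of a free-fermion state at flux $n$.

\textit{BIQH states with several components}.---Consider separately conserved species $I=1,\dots,\kappa$, with $N_I$ orbitals and flux $n_I$. Let $K$ be any symmetric integer matrix with even diagonal, and suppose
\begin{equation}
\rho_I=\sum_JK_{IJ}n_J+m_I\in(0,N_I),\qquad m_I\in\mathbb Z .
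\end{equation}
Then the theorem holds, for sufficiently large $R$, with densities $\rho_I$ and Hall conductance matrix $K$.

To see this, write $K=k+k^{T}$ with $k$ an integer matrix. Use one rotor per species and replace Eq.~\eqref{S} by
\begin{align*}
S={}&\sum_{I,J}k_{IJ}\sum_x\big[\Theta^I(x)u^J(x)+F^I(x)\Theta^J(x+e)\big]\\
&-\sum_{I,J}k_{IJ}\{A^I,w^J\}+\sum_{I,x}m_I\Theta^I(x).
\end{align*}
Rules (a)--(c) hold term by term, and the change in (c) is $-\sum k_{IJ}\{A^I,z^J\}$. The marker is written in the first orbital of species $1$, and the other species may be placed arbitrarily in the cell. Away from its jumps, the slope of $S$ in $\theta_v^I$ is $\rho_I|C_v|+O(R)$. Lemma 1 thus holds with constants depending on $K$ and the densities, and Lemma 2 is unchanged. Twisting species $I$ along $e_1$ and species $J$ along $e_2$ gives $\chi_1=k_{JI}t_2$ and $\chi_2=-k_{IJ}t_1$ up to constants. The Chern number is therefore $K_{IJ}$.

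The setting of Ref.~\cite{Liu} has two species with one orbital each and fluxes $(n,-n)$, where $0<n<1$. The choices $K=\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ give densities $(1-n,n)$ and $(n,1-n)$, with total Hall conductance $\pm2$. These are the quantum numbers of the two states reported there. Both now have provably gapped realizations in the same Hilbert space, as does every other allowed $K$.

\textit{Conclusion}.---We have proved the converse of the filling constraint for BIQH states. Every even Hall conductance compatible with the flux and density is realized by a gapped finite-range Hamiltonian of hard-core bosons, with any prescribed number of orbitals and without enlarging the unit cell. This includes two-orbital, zero-flux models at half filling.

The price is a large interaction range, polynomial in $1+|\sigma|$ and $1/\eta$, and many-body terms. We have not evaluated the constant $c$, imposed point-group symmetry or derived the edge spectrum. Nor have we proved a gap for the particular short-range Hamiltonian of Ref.~\cite{Liu}. Whether two-body interactions suffice in these minimal Hilbert spaces remains open.

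\end{document}
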